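\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=black]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
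\newcommand{\sT}{\mathscr{T}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\qp}{\varpi}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\Iw}{\mathrm{Iw}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\htt}{ht}
\DeclareMathOperator{\dep}{dp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}

\title{Uniqueness of the topology of a split Kac-Moody group over a valued field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hébert constructed two group topologies $\sT$ and $\sT_\Fix$ on a split Kac-Moody group $G$ over a valued field $\cK$. We prove that $\sT$ is the only non-Archimedean group topology which is the usual one on the torus and on the root groups and makes the Iwahori subgroup open, if and only if the Kac-Moody matrix is $2$-spherical. We also determine when $\sT=\sT_\Fix$. No assumption is made on $\cK$ or on its residue field.
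\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation from representation theory}

Let $G$ be a minimal split Kac-Moody group over a field $\cK$, equipped with a valuation $\omega:\cK\to\R\cup\{+\infty\}$ such that $\omega(\cK^*)\supset\Z$. Let $\cO$ be the valuation ring. To speak of smooth representations of $G$, one has to decide which subgroups are open. When $G$ is not reductive, there are several candidates.

If $\cK$ is local, one has the Kac-Peterson topology $\sT_{KP}$ of Hartnick, Köhl and Mars \cite{HKM}. For general $\cK$, Hébert \cite{H} used the masure $\I$ of Gaussent and Rousseau \cite{GR,Rou} to define two other group topologies. The first one, $\sT_\Fix$, is generated by the fixators of the points of $\I$. The second one, $\sT$, is finer. His main theorem \cite[Theorem 1.1]{H} states that $\sT$ is a Hausdorff group topology with a basis of open subgroups, and that its compact sets have empty interior if $G$ is not reductive. It also states that, \emph{when $\cK$ is Henselian}, $\sT=\sT_\Fix$ if and only if $G$ acts faithfully on $\I$. He proves moreover that $\sT$ is strictly coarser than $\sT_{KP}$ in the non-reductive case.

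This leaves two questions. Is $\sT$ one choice among many, or is it forced by the topology of $\cK$? And what happens over non-Henselian fields? We answer both.

\subsection{Main results}

Let $A=(a_{i,j})_{i,j\in I}$ be the Kac-Moody matrix of $G$. It is \textbf{$2$-spherical} if $a_{i,j}a_{j,i}\leq3$ for all $i\neq j$. Let $T$ be the standard torus, $X$ its character lattice, $Q\subset X$ the lattice with basis the simple roots $\alpha_i$, and $K_I$ the Iwahori subgroup. Let $\widehat\cO$ be the completion of $\cO$.

A group topology on $G$ is \textbf{non-Archimedean} if the open subgroups form a basis of neighbourhoods of $1$. We call it \textbf{adapted} if it induces the topology defined by $\omega$ on $T$ and on the root groups $U_{\pm\alpha_i}\simeq\cK$, $i\in I$.

\begin{Theorem}\label{t_main}
(see Propositions~\ref{p_unique}, \ref{p_nonunique} and \ref{p_fix})
\begin{enumerate}
\item The following conditions are equivalent:
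\begin{enumerate}
\item $A$ is $2$-spherical;
\item every subgroup of $G$ containing an open subgroup of $T$ and of each $U_{\pm\alpha_i}$ is open for $\sT$;
\item $\sT$ is the only adapted non-Archimedean group topology on $G$ for which $K_I$ is open.
\end{enumerate}
If $\cK$ is local, they are also equivalent to:
\begin{enumerate}
\item[(d)] $\sT$ and $\sT_{KP}$ have the same open subgroups.
\end{enumerate}
\item For every $A$, one has $\sT=\sT_\Fix$ if and only if $\Hom(X/Q,\widehat\cO^*)=\{1\}$.
\end{enumerate}
\end{Theorem}

Part 1 turns the existence statement of \cite{H} into an existence and uniqueness statement, on the largest possible class of matrices. The word ``non-Archimedean'' cannot be removed from (c), because of $\sT_{KP}$, and neither can the condition on $K_I$ (see \ref{ss_example}). Part 2 removes the Henselian hypothesis. The criterion of \cite{H} has to be modified for this: it is false for $\SL_3(\Q)$ with the $7$-adic valuation (Remark~\ref{r_hensel}).

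Applying (b) and (d) to fixators of vectors, we obtain the following.

\begin{Corollary}
Let $A$ be $2$-spherical. A representation of $G$ is smooth for $\sT$ if and only if its restrictions to $T$ and to the $U_{\pm\alpha_i}$ are smooth. If $\cK$ is local, $\sT$ and $\sT_{KP}$ have the same smooth representations.
\end{Corollary}

The main work is the implication (a)$\Rightarrow$(b). It rests on a generation theorem. Let $\rho^\vee$ be a point of the standard apartment of $\I$ with $\alpha_i(\rho^\vee)=1$ for all $i$. For $s\in\R$, let $U_s^+$ be the fixator of $s\rho^\vee$ in the positive unipotent subgroup $U^+$.

\begin{Theorem}\label{t_gen}
Let $A$ be $2$-spherical. There is a constant $C$, depending only on $A$, such that for every valued field $\cK$ and every $s\in\R$,
\[U_s^+\subset\big\langle x_{\alpha_i}(y)\ \big|\ i\in I,\ \omega(y)\geq-s-C\big\rangle.\]
\end{Theorem}

The closest earlier result is due to Marquis and Mühlherr \cite[Introduction and Proposition 4.2]{MM}. It gives this inclusion with $s=C=0$ under their condition (co): the residue field is not $\mathbb F_2$ if some $a_{i,j}a_{j,i}$ equals $2$, and is neither $\mathbb F_2$ nor $\mathbb F_3$ if some $a_{i,j}a_{j,i}$ equals $3$. Under (co), their result could replace Theorem~\ref{t_gen} in our proof. Without (co) the inclusion with $C=0$ is false, already in type $B_2$.

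We filter the building of $G$ by a codistance and reduce to rank $2$. This method comes from Mühlherr--Ronan \cite{MR} and Devillers--Mühlherr \cite{DM}; Corveleyn \cite{Cor} uses it over valuation rings satisfying (co). The new difficulty is that each step of the reduction loses some valuation, while the number of steps is unbounded. We compensate by increasing $s$ slightly at each step. The increments are summable thanks to a dichotomy for real roots (Proposition~\ref{p_dichotomy}) and to Dirichlet's approximation theorem.

\medskip

Section~\ref{s_prelim} fixes the notation and lists the results that we quote. Section~\ref{s_roots} concerns the root system only. Theorem~\ref{t_gen} is proved in section~\ref{s_gen} and Theorem~\ref{t_main} in section~\ref{s_top}.

\section{Kac-Moody groups and their topologies}\label{s_prelim}

\subsection{Roots and depth}

Let $(A,X,Y,(\alpha_i)_{i\in I},(\alpha_i^\vee)_{i\in I})$ be a root generating system, with $a_{i,j}=\alpha_j(\alpha_i^\vee)$. We assume that the $\alpha_i$ are linearly independent, and we fix $\rho^\vee\in Y\otimes\Q$ with $\alpha_i(\rho^\vee)=1$ for all $i$. Let $W=\langle r_i\mid i\in I\rangle$ be the Weyl group, $\ell$ its length function and $\Phi=\Phi_+\sqcup\Phi_-$ the set of real roots. Unless otherwise stated, ``root'' means real root. The height of $\beta\in Q$ is $\htt\beta=\beta(\rho^\vee)$.

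For $L\subset I$, we write $W_L$ and $\Phi_L$ for the corresponding subgroup and subsystem. A connected subset of the Dynkin diagram is of finite, affine or indefinite type \cite[Theorem 4.3]{Kac}. The support $\supp\beta$ of a root is connected.

The \textbf{depth} of $\beta\in\Phi_+$ is $\dep\beta=1+\min\{\ell(w)\mid w^{-1}\beta\text{ is simple}\}$. The following facts are standard (see \cite[4.6]{BB}). One has $\ell(r_\beta)=2\dep\beta-1$. If $\beta\neq\alpha_i$, then $\dep(r_i\beta)-\dep\beta$ is the sign of $-\beta(\alpha_i^\vee)$. Consequently, a root $\beta$ of depth $n$ is the last term of an \textbf{ascending chain} $\beta_1,\dots,\beta_n$. By this we mean that $\dep\beta_j=j$ and
\[\beta_{j+1}=r_{i_j}\beta_j=\beta_j+m_j\alpha_{i_j},\qquad m_j=-\beta_j(\alpha_{i_j}^\vee)\geq1.\]
The word $r_{i_1}\cdots r_{i_{n-1}}$ is then reduced. Note also that $\dep(w\beta)\leq\ell(w)+\dep\beta$ when $\beta,w\beta\in\Phi_+$.

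\subsection{The group and its building}

Let $G$ be the group of $\cK$-points of the associated Tits functor \cite{Tits}, \cite[Chapter 7]{Mar}. It is generated by $T=\fT(\cK)$ and the root groups $U_\alpha=x_\alpha(\cK)$, $\alpha\in\Phi$. Set $U^\pm=\langle U_\alpha\mid\alpha\in\Phi_\pm\rangle$ and $B^\pm=TU^\pm$. Multiplication is injective on $U^+\times U^-\times T$. If $\Phi_{\{i,j\}}$ is finite and $a\neq\pm b$ lie in $w\Phi_{\{i,j\}}$ for some $w\in W$, then
\begin{equation}\label{e_comm}
[x_a(y),x_b(z)]=\prod_{k,l\geq1,\ ka+lb\in\Phi}x_{ka+lb}(C_{k,l}\,y^kz^l),
\end{equation}
where the integers $C_{k,l}$ are, up to sign, those of the Chevalley group of rank $2$.

Let $\cC=G/B^-$ be the set of chambers of the negative building, and $c_w=wB^-$ for $w\in W$. Any two chambers are joined by a gallery. We have the Birkhoff decomposition $\cC=\bigsqcup_{w\in W}U^+c_w$. If $\beta=w\alpha_i\in\Phi_+$, the $i$-panel of $c_w$ is
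\begin{equation}\label{e_panel}
U_\beta c_w\cup\{c_{wr_i}\},\qquad\text{and}\qquad x_\beta(y)c_w=x_{-\beta}(\pm y^{-1})c_{wr_i}\quad(y\neq0).
\end{equation}

\subsection{Fixators and topologies}\label{ss_fix}

Fix $\qp\in\cK$ with $\omega(\qp)=1$. The masure $\I$ is the union of the $G$-translates of $\A=Y\otimes\R$. The torus acts on $\A$ by translations, and $\lambda(\qp)$ acts by $-\lambda$ for $\lambda\in Y$. We denote by $G_F$ the fixator of a point or subset $F$ of $\I$. For $s\in\R$ and $\alpha\in\Phi$, set
\[U_s^\pm=U^\pm\cap G_{s\rho^\vee},\qquad U^-_{s+}=\bigcup_{s'>s}U^-_{s'},\qquad U_{\alpha,s}=\{x_\alpha(y)\mid\omega(y)+s\htt\alpha\geq0\}.\]
We use the following results of \cite{GR} and \cite[4.5 and 5.7]{Rou}; see \cite[2.3 and Proposition 3.1]{H}, or \cite{H26} for a complete exposition.
\begin{itemize}
\item[(F1)] $U_\alpha\cap G_{s\rho^\vee}=U_{\alpha,s}$. If $s\leq s'$, then $U_s^+\subset U_{s'}^+$ and $U_{s'}^-\subset U_s^-$.
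\item[(F2)] $\Iw_s:=U_s^+\,U_{s+}^-\,\fT(\cO)$ is a group, namely the fixator of the alcove at $s\rho^\vee$ with dominant direction. One has $K_I=\Iw_0\subset G_0$.
\item[(F3)] If $s>0$, then $G_{-s\rho^\vee}\cap G_{s\rho^\vee}=U_{-s}^+\,U_s^-\,\fT(\cO)$.
\item[(F4)] $G_0$ is generated by $\fT(\cO)$ and the $x_{\pm\alpha_i}(\cO)$.
\end{itemize}
The same statements hold with the roles of the two signs exchanged.

Let $\cN=\{n\in\N^*\mid n\rho^\vee\in Y\}$ and $T_n=\{t\in T\mid\omega(\chi(t)-1)\geq n,\ \forall\chi\in X\}$. For $n\in\cN$, set
\[\cV_n=U_{-n}^+\,U_n^-\,T_{2n}.\]
By \cite[Theorem 1.1]{H}, the $\cV_n$ are subgroups and form a basis of neighbourhoods of $1$ for a Hausdorff group topology $\sT$. This topology is finer than the group topology $\sT_\Fix$, which has as a basis at $1$ the groups $G_F$, for $F\subset\I$ finite. Both make $K_I$ open. Since $\cV_n\cap T=T_{2n}$ and $\cV_n\cap U_\alpha=x_\alpha(\qp^{n|\htt\alpha|}\cO)$, the topology $\sT$ is adapted.

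Let $\varphi_i:\SL_2(\cK)\to G$ be the morphism attached to $\alpha_i$. If $\cK$ is local, $\sT_{KP}$ is the finest topology making all the maps $(t,g_1,\dots,g_k)\mapsto t\varphi_{i_1}(g_1)\cdots\varphi_{i_k}(g_k)$ continuous. The $\varphi_i$ are continuous for $\sT$, so $\sT$ is coarser than $\sT_{KP}$ \cite[5.1]{H}.

\section{Splittings of positive roots}\label{s_roots}

In this section, we show that a deep root is either very high, or can be obtained in many ways from a commutator of less deep roots. Only the matrix $A$ is involved, so we may assume that the $\alpha_i^\vee$ are linearly independent. All constants depend only on $A$.

\subsection{Growth of the height}

An ascending chain is a play of the numbers game of Mozes \cite{Moz}, and the next proof takes this point of view.

\begin{Lemma}\label{l_growth}
Let $\beta_1,\dots,\beta_n$ be an ascending chain and $h=\htt\beta_n$. The number of $j<n$ such that $\supp\beta_j$ is of indefinite type is $O(\sqrt h\log 2h)$.
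\end{Lemma}

\begin{proof}
The supports increase along the chain, so these $j$ form an interval $S_0$. For a subinterval $S$, let $I(S)=\{i_j\mid j\in S\}$. Call $S$ \emph{tame} if every component of $I(S)$ is of finite or affine type.

We first show that $S_0$ is a union of $O(\log2h)$ tame intervals. Let $L\subset I$ be connected of indefinite type, and let $\htt_L$ be the sum of the coefficients on the $\alpha_i$, $i\in L$. By \cite[Theorem 4.3]{Kac}, there are $\varepsilon>0$ and a convex combination $\xi$ of the $\alpha_i^\vee$, $i\in L$, such that $\alpha_i(\xi)\leq-\varepsilon$ for $i\in L$. Clearly $\alpha_i(\xi)\leq0$ for $i\notin L$.

Let $S$ be an interval starting at $j_0$, with $L\subset I(S)$. As $-\beta_{j_0}(\xi)\geq\varepsilon\htt_L\beta_{j_0}$, some $i\in L$ satisfies $-\beta_{j_0}(\alpha_i^\vee)\geq\varepsilon\htt_L\beta_{j_0}$. The number $-\beta_j(\alpha_i^\vee)$ does not decrease at steps with $i_j\neq i$. Hence $m_j\geq\max(1,\varepsilon\htt_L\beta_{j_0})$ for the first $j\in S$ with $i_j=i$. Since $\htt_L\beta_j$ is nondecreasing and at most $h$, any family of disjoint intervals $S$ with $L\subset I(S)$ has $O(\log2h)$ members.

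Now cut $S_0$, from left to right, into tame intervals that are as long as possible. Each of them except the last ceases to be tame when the next integer is added, and the enlarged intervals of odd rank are disjoint. As there are finitely many $L$, the first claim follows.

It remains to show that a tame interval $S\subset S_0$ has $O(\sqrt h)$ elements. Let $j_0=\min S$, let $L$ be a component of $I(S)$, and let $S_L=\{j\in S\mid i_j\in L\}$. For $j\in S_L$ we have
\[m_j=-\beta_{j_0}(\eta_j),\qquad\eta_j=r_{i_{j_0}}\cdots r_{i_{j-1}}\alpha_{i_j}^\vee\in\Phi_L^\vee.\]
The $\eta_j$ are distinct, since the word is reduced. So $|S_L|$ is bounded if $L$ is of finite type.

Suppose that $L$ is affine. Let $\delta^\vee$ be the primitive positive combination of the $\alpha_i^\vee$, $i\in L$, which is killed by all $\alpha_i$, $i\in L$. The set $\supp\beta_{j_0}$ is connected and not contained in $L$. It meets $L$ or is adjacent to $L$, because $m_j\neq0$. It therefore contains a vertex outside $L$ and adjacent to $L$, whence $\beta_{j_0}(\delta^\vee)\leq-1$. As $\Phi_L^\vee$ is finite modulo $\Z\delta^\vee$ \cite[Proposition 6.3]{Kac}, each integer occurs a bounded number of times among the $m_j$, $j\in S_L$. These are positive integers with sum at most $h$, so $|S_L|=O(\sqrt h)$.
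\end{proof}

\subsection{Roots of an affine subsystem}

Until the end of this section, $A$ is $2$-spherical. A \textbf{splitting} of $\beta\in\Phi_+$ is a triple $(a,b,p)$ such that:
\begin{itemize}
\item $a,b\in\Phi_+$ lie in a common $w\Phi_{\{i,j\}}$, $p\in\{1,2\}$ and $\beta=pa+b$;
\item $C_{p,1}=\pm1$ in \eqref{e_comm};
\item every root $ka+lb\neq\beta$, with $k,l\geq0$, has depth less than $\dep\beta$.
\end{itemize}

\begin{Lemma}\label{l_affine}
Let $L\subset I$ be connected of affine type, with minimal positive imaginary root $\delta$. There is $\varepsilon>0$ such that every $\beta\in\Phi_L\cap\Phi_+$ of large enough depth has splittings $(a_k,b_k,p)$, $0\leq k\leq M$, with $a_k,b_k\in\Phi_L$,
\[M\geq\varepsilon\dep\beta\qquad\text{and}\qquad a_k=a_0+kr\delta\ \text{ for some }r\in\N^*.\]
\end{Lemma}

\begin{proof}
The group $W_L$ acts as an affine reflection group on $\E=\{\xi\in(\R\Phi_L)^*\mid\delta(\xi)=1\}$, the walls being the zero sets of the roots \cite[Chapter 6]{Kac}. Let $\vec\E$ be the direction of $\E$ and $\overline W$ the finite group of linear parts. We view coroots as vectors of $\vec\E$. The roots of $\Phi_L$ have finitely many linear parts, and $\gamma^\vee\in\vec\E$ depends only on the linear part of $\gamma$.

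For each class of parallel walls, choose a linear form $\eta$ on $\vec\E$ which defines their direction and for which consecutive walls are $1$ apart. Then $\|\mu\|=\sum_\eta|\eta(\mu)|$ is a $\overline W$-invariant norm. Let $o\in\E$ be the point with $\gamma(o)=\htt\gamma/\htt\delta$ for all $\gamma$. Counting the walls between $o$ and $r_\gamma o=o-\gamma(o)\gamma^\vee$ gives
\begin{equation}\label{e_depth}
2\dep\gamma=\frac{\htt\gamma}{\htt\delta}\,\|\gamma^\vee\|+O(1)\qquad(\gamma\in\Phi_L\cap\Phi_+).
\end{equation}
If $\gamma^\vee$ and $\beta^\vee$ are not proportional, then
\begin{equation}\label{e_strict}
|\gamma(\beta^\vee)|\,\|\gamma^\vee\|=\|\beta^\vee-r_\gamma\beta^\vee\|<2\|\beta^\vee\|.
\end{equation}
Indeed, in case of equality no $\eta$ would take opposite signs on $\beta^\vee$ and $-r_\gamma\beta^\vee$, so these vectors would lie in a common closed chamber of $\overline W$. Being $\overline W$-conjugate, they would be equal, and $\beta^\vee$ would be proportional to $\gamma^\vee$.

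The root $\beta$ is $W_L$-conjugate to some $\alpha_i$. Choose a neighbour $j\in L$ of $i$. Then $\Phi_{\{i,j\}}$ is of type $A_2$, $B_2$ or $G_2$, and $\beta=w\beta^0$, where $w\in W_L$ and $\beta^0$ is a dominant root of $\Phi_{\{i,j\}}$. Write $\{\alpha_i,\alpha_j\}=\{\alpha,\alpha'\}$ with $\alpha$ short. Then $\beta^0$ is $\alpha+\alpha'$, $2\alpha+\alpha'$ or $3\alpha+2\alpha'$, and we set respectively
\[(w^{-1}a,w^{-1}b,p)=(\alpha,\alpha',1),\quad(\alpha,\alpha',2),\quad(3\alpha+\alpha',\alpha',1).\]
In each case $\beta=pa+b$ and $C_{p,1}=\pm1$. Moreover $a(\beta^\vee)\geq0$ and $b(\beta^\vee)\geq0$, since $\beta^0$ is dominant.

For a root $\gamma=ka+lb\neq\beta$ with $k,l\geq0$, set $f_\gamma(\theta)=k\theta+l(1-p\theta)$. The number $\theta^*=a(\beta^\vee)/2$ lies in $[0,1/p]$, and $f_\gamma(\theta^*)=\gamma(\beta^\vee)/2$. By \eqref{e_strict}, there are $\varepsilon'>0$ and an interval $\Theta\subset\,]0,1/p[$ of positive length such that, for all these $\gamma$,
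\[0<f_\gamma(\theta)\|\gamma^\vee\|\leq(1-\varepsilon')\|\beta^\vee\|\qquad(\theta\in\Theta).\]

The translations of $W_L$ form a lattice of $\vec\E$, and the translation by $\mu$ sends a root $\gamma$ to $\gamma-\gamma(\mu)\delta$, where $\gamma(\mu)\in\Z$. As $a$ and $\beta$ are independent on $\vec\E$, some translation $\sigma\in W_L$ satisfies $\sigma\beta=\beta$ and $\sigma a=a+r\delta$ with $r\in\N^*$. We can choose $\varepsilon'$, $\Theta$ and $\sigma$ in terms of $p$ and of the linear parts of $a,b$ only, hence within a finite set.

For $m\in\Z$, let $\theta_m=\htt(\sigma^ma)/\htt\beta$. Then $\htt(\sigma^m\gamma)=f_\gamma(\theta_m)\htt\beta$. If $\theta_m\in\Theta$, the roots $\sigma^m\gamma$ are therefore positive, and \eqref{e_depth} gives
\[\dep(\sigma^m\gamma)\leq(1-\varepsilon')\dep\beta+O(1).\]
So $(\sigma^ma,\sigma^mb,p)$ is a splitting of $\beta$ when $\dep\beta$ is large. Finally, $(\theta_m)$ is an arithmetic progression with step $r\htt\delta/\htt\beta$, which is $O(1/\dep\beta)$ by \eqref{e_depth}. The lemma follows.
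\end{proof}

\begin{Proposition}\label{p_dichotomy}
There is $\varepsilon>0$ such that every $\beta\in\Phi_+$ of large enough depth $n$ satisfies one of the following:
\begin{enumerate}
\item $\htt\beta\geq n^{3/2}$;
\item $\beta$ has splittings $(a_k,b_k,p)$, $0\leq k\leq M$, with $M\geq\varepsilon n$ and $\htt a_k=\htt a_0+k\kappa$ for some $\kappa\in\N^*$. In particular $\htt\beta\geq\varepsilon n\kappa$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $\htt\beta<n^{3/2}$ and take an ascending chain ending at $\beta$. For $n$ large, Lemma~\ref{l_growth} gives $e\geq n/2$ such that $L=\supp\beta_e$ is not of indefinite type. It is then affine, since roots with support of finite type have bounded depth.

Write $\beta=ww'\beta_e$, where $w'\in W_L$, $w$ is of minimal length in $wW_L$, and $\ell(w)+\ell(w')=n-e$. The element $w$ preserves the sign of the roots of $\Phi_L$, so $\beta'=w'\beta_e$ is positive. From
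\[n\leq\ell(w)+\dep\beta'\leq\ell(w)+\ell(w')+e=n\]
we get $\dep\beta=\ell(w)+\dep\beta'$ and $\dep\beta'\geq n/2$. Hence $w$ sends the splittings of $\beta'$ given by Lemma~\ref{l_affine} to splittings of $\beta$. We obtain 2 with $\kappa=r\htt(w\delta)$, which is positive because $W$ preserves the set of positive imaginary roots.
\end{proof}

\section{Generators of the groups $U_s^+$}\label{s_gen}

In this section, we prove Theorem~\ref{t_gen}. We filter $U_s^+$ by subgroups $E_d(s)$, and we show that $d$ can be lowered at the cost of a small increase of $s$.

\subsection{A filtration of the building}

In this subsection, $A$ is arbitrary.

\begin{Lemma}\label{l_level}
Let $s\in\R$.
\begin{enumerate}
\item If $\beta=w\alpha_i\in\Phi_+$, the $i$-panel of $c_w$ is $U_{\beta,s}c_w\cup(U_{-\beta}\cap U_{s+}^-)c_{wr_i}$.
\item One has $\cC=\bigsqcup_{w\in W}\Iw_sc_w$. For $c\in\Iw_sc_w$, we set $w_s(c)=w$ and $\ell_s(c)=\ell(w)$.
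\item If $s\leq s'$ and $c\in\cC$, then $\ell_{s'}(c)\leq\ell_s(c)$. If equality holds, then $c\in(\Iw_s\cap\Iw_{s'})c_w$, with $w=w_s(c)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) This follows from \eqref{e_panel} and (F1).

2) By 1), the union of the $\Iw_sc_w$ is stable under adjacency, so it is $\cC$. Suppose that $c_{w'}\in\Iw_sc_w$. By (F2), $uc_w\in U^+c_{w'}$ for some $u\in U^-$. As $u$ fixes $c_1$, there is a gallery from $c_1$ to $uc_w$ whose type is a reduced word for $w$. By \eqref{e_panel}, crossing an $i$-panel changes the Birkhoff cell $U^+c_v$ into itself or into $U^+c_{vr_i}$. Hence $w'\leq w$ for the Bruhat order, and $w'=w$ by symmetry.

3) Since $U_s^+\subset\Iw_s\cap\Iw_{s'}$, we may assume that $c\in U^-c_w$. Take a gallery from $c_1$ to $c$ of reduced type $(i_1,\dots,i_n)$, where $w=r_{i_1}\cdots r_{i_n}$. By 1), at the $j$-th step $w_{s'}$ is unchanged or multiplied by $r_{i_j}$. Thus $\ell_{s'}(c)\leq n$. If equality holds, it is multiplied at every step. By 1) and induction, the chamber reached after $j$ steps then lies in $U_{s'+}^-c_{r_{i_1}\cdots r_{i_j}}$. We conclude because $U_{s'+}^-\subset\Iw_s\cap\Iw_{s'}$.
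\end{proof}

For $d\in\N^*$, let $\cX_d(s)$ be the connected component of $c_1$ in $\{c\in\cC\mid\ell_s(c)<d\}$, connectedness being defined by galleries. It contains $c_w$ whenever $\ell(w)<d$. Let $E_d(s)$ be the stabilizer of $\cX_d(s)$ in $U_s^+$, that is,
\[E_d(s)=\{u\in U_s^+\mid uc_1\in\cX_d(s)\}.\]

\begin{Lemma}\label{l_E}
The groups $E_d(s)$ increase with $d$ and with $s$. Moreover:
\begin{enumerate}
\item $U_s^+=\bigcup_dE_d(s)$ and $E_1(s)=\langle U_{\alpha_i,s}\mid i\in I\rangle$;
\item $U_{\beta,s}\subset E_d(s)$ if $\beta\in\Phi_+$ and $\dep\beta\leq d$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Monotonicity in $s$ follows from Lemma~\ref{l_level} 3). The first equality expresses that $\cC$ is connected. For the second, $U_s^+$ acts simply transitively on $\{\ell_s=0\}$, and this set meets the $i$-panel of $c_1$ in $U_{\alpha_i,s}c_1$. For 2), write $\beta=w\alpha_i$ with $\ell(w)<d$. An element of $U_{\beta,s}$ preserves $\ell_s$ and keeps $c_w\in\cX_d(s)$ in its $i$-panel, so it stabilizes $\cX_d(s)$.
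\end{proof}

\begin{Lemma}\label{l_shift}
Let $s\leq s'$ and $d\in\N^*$. Assume that $U_{\beta,s}\subset E_d(s')$ for every $\beta\in\Phi_+$ of depth $d+1$. Then $E_{d+1}(s)\subset E_d(s')$.
\end{Lemma}

\begin{proof}
Let $\cY=\{c\mid\ell_{s'}(c)<d\}$. For $c\in\cY$, let $[c]$ be the connected component of $c$ in $\cY$. If $\ell_{s'}(c)=d$, then $c$ has neighbours in $\cY$ and they all lie in one component, which we also denote by $[c]$. Indeed, we may assume that $c=c_w$. A neighbour in $\cY$ then shares a panel with some $c_{wr_i}$ such that $wr_i<w$, so it lies in $\cX_d(s')$. Thus $[c_w]=\cX_d(s')$. The map $c\mapsto[c]$ is $\Iw_{s'}$-equivariant.

Let $u\in E_{d+1}(s)$ and take a gallery from $c_1$ to $uc_1$ on which $\ell_s\leq d$. Then $\ell_{s'}\leq d$ on it as well. As $uc_1\in\cY$, it suffices to prove that $[c]=[c']$ for consecutive chambers $c,c'$ of this gallery. Say that they are $i$-adjacent. The equality is clear if one of them lies in $\cY$.

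Otherwise $\ell_s=\ell_{s'}=d$ at $c$ and at $c'$. By Lemma~\ref{l_level} 3), we can apply an element of $\Iw_s\cap\Iw_{s'}$ and assume that $c=c_w$. If $wr_i<w$, then $c$ and $c'$ have the common neighbour $c_{wr_i}\in\cY$. If $wr_i>w$, then $c'=vc_w$ with $v\in U_{\beta,s}$ and $\beta=w\alpha_i$, by Lemma~\ref{l_level} 1). As $\dep\beta\leq d+1$, we have $v\in E_d(s')$, by assumption or by Lemma~\ref{l_E}. Hence $[c']=v\cX_d(s')=\cX_d(s')=[c]$.
\end{proof}

\subsection{Computations in rank two}

Until the end of this section, $A$ is $2$-spherical.

\begin{Lemma}\label{l_rank2}
Let $s<s'$ and let $\beta\in\Phi_+$ have depth $d+1\geq2$. Then $U_{\beta,s}\subset E_d(s')$ in each of the following cases:
\begin{enumerate}
\item $(s'-s)\htt\beta\geq11$;
\item $\beta$ has a splitting $(a,b,p)$ such that $0\leq m+s'\htt a\leq\frac12(s'-s)\htt\beta$ for some $m\in\Z$.
\end{enumerate}
\end{Lemma}

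\begin{proof}
1) Write $\beta=w\alpha_i$ with $\ell(w)=d$, and choose $j$ with $wr_j<w$. Then $j\neq i$. Let $w'$ be the shortest element of $wW_{\{i,j\}}$ and write $\{w'\alpha_i,w'\alpha_j\}=\{a,b\}$, with $a$ short. The roots $a,b$ are positive, of depth at most $\ell(w')+1\leq d$. We have $\beta=ka+lb$ with $k,l\geq1$ and $k+l\leq5$.

We claim that $H=\langle x_a(\cO),x_b(\cO)\rangle$ contains $x_\beta(\qp^6\cO)$. Let $Z=U_{3a+2b}$ in type $G_2$, and $Z=\{1\}$ otherwise. The group $Z$ is central in $\langle U_a,U_b\rangle$. Modulo $Z$, the groups $U_{pa+b}$, $p\geq1$, commute with each other and
\[[x_a(y),x_b(z)]\equiv\prod_{p\geq1}x_{pa+b}(\pm y^pz).\]
Let $(y_1,y_2,y_3)=(1,\qp,\qp^2)$. The determinant of $(y_q^p)_{1\leq p,q\leq3}$ has valuation $4$. Hence, if $pa+b$ is a root with $p\geq1$, if $e\in\N$ and if $y\in\qp^{4+e}\cO$, there are $z_1,z_2,z_3\in\qp^e\cO$ such that
\[\prod_{q=1}^3[x_a(y_q),x_b(z_q)]=x_{pa+b}(y)\,\zeta,\qquad\zeta\in Z.\]
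This proves the claim in types $A_2$ and $B_2$. In type $G_2$, the coordinate of $\zeta$ is a quadratic form in the $z_q$ with coefficients in $\cO$, so $\zeta\in x_{3a+2b}(\qp^{2e}\cO)$. Taking $p=3$, $e=0$ and the commutator with $x_b(1)$ gives $x_{3a+2b}(\qp^4\cO)\subset H$. Taking $e=2$ then proves the claim.

Let $m=\lceil-s'\htt a\rceil$ and $n=\lceil-s'\htt b\rceil$. By homogeneity of \eqref{e_comm}, the claim shows that $\langle x_a(\qp^m\cO),x_b(\qp^n\cO)\rangle$ contains $x_\beta(\qp^{km+ln+6}\cO)$. The first group lies in $E_d(s')$ by Lemma~\ref{l_E}. The second contains $U_{\beta,s}$, since $km+ln+6\leq-s'\htt\beta+11\leq-s\htt\beta$.

2) Let $x_\beta(y)\in U_{\beta,s}$ and $z=C_{p,1}\,y\,\qp^{-pm}$. We have $m\geq-s'\htt a$ and, as $p\leq2$,
\[\omega(z)\geq-s\htt\beta+ps'\htt a-(s'-s)\htt\beta=-s'\htt b.\]
Expand $[x_a(\qp^m),x_b(z)]$ by \eqref{e_comm}. One factor is $x_\beta(y)$. The other factors, as well as $x_a(\qp^m)$ and $x_b(z)$, lie in groups $U_{\gamma,s'}$ with $\dep\gamma\leq d$, hence in $E_d(s')$. Therefore $x_\beta(y)\in E_d(s')$.
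\end{proof}

\subsection{Summing the losses}

Let $D\in\N^*$. A real number $s$ is \textbf{$D$-good} if $|s-P/q|\leq q^{-2}$ for some coprime integers $P,q$ with $D^{1/3}\leq q\leq D^{2/3}$.

\begin{Lemma}\label{l_good}
For $D$ large enough, the following holds. If $d\geq D$, if $s'$ is $D$-good and if $s\leq s'-D^{-5/4}$, then $E_{d+1}(s)\subset E_d(s')$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{l_shift}, it suffices to check that Lemma~\ref{l_rank2} applies to every $\beta$ of depth $d+1$. We use Proposition~\ref{p_dichotomy}. In its first case, $(s'-s)\htt\beta\geq D^{1/4}\geq11$.

In its second case, let $P/q$ be a fraction showing that $s'$ is $D$-good. We have $q\leq D^{2/3}\leq M$. As $k$ runs through $\{0,\dots,q-1\}$, the number $k\kappa P/q$ runs modulo $\Z$ through all multiples of $\gcd(\kappa,q)/q$, and it differs from $k\kappa s'$ by at most $\kappa/q$. Hence the set
\[\{m+s'\htt a_k\mid m\in\Z,\ 0\leq k\leq M\}\]
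meets every closed interval of length $3\kappa/q$. For $D$ large,
\[\tfrac12(s'-s)\htt\beta\geq\tfrac12\varepsilon\kappa D^{-1/4}\geq3\kappa D^{-1/3}\geq3\kappa/q.\]
So one of the splittings satisfies condition 2 of Lemma~\ref{l_rank2}.
\end{proof}

\begin{Lemma}\label{l_dyadic}
For $D$ large enough and every $s\in\R$, one has $E_{2D}(s)\subset E_D(s+8D^{-1/4})$.
\end{Lemma}

\begin{proof}
By Dirichlet's theorem, every $x\in\R$ satisfies $|qx-P|\leq D^{-2/3}$ for some coprime $P,q$ with $1\leq q\leq D^{2/3}$. If $x$ is not $D$-good, then $q<D^{1/3}$. Such $x$ thus form a set of measure at most $2D^{-1/3}$ in any interval of length $1$.

Assume $D\geq8^4$ and cut $[s,s+8D^{-1/4}]$ into $8D$ intervals of length $D^{-5/4}$, numbered from $1$. At most $2D^{11/12}\leq2D$ of them contain no $D$-good point. Using only the $4D$ intervals of even rank, we find $D$-good points $s_{2D-1},\dots,s_D$ such that
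\[s=s_{2D}<s_{2D-1}<\dots<s_D\leq s+8D^{-1/4},\qquad s_d-s_{d+1}\geq D^{-5/4}.\]
By Lemma~\ref{l_good}, $E_{d+1}(s_{d+1})\subset E_d(s_d)$ for $D\leq d<2D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t_gen}]
Choose $m_0$, depending only on $A$, such that Lemma~\ref{l_dyadic} holds for $D\geq2^{m_0}$, and set $C_0=\sum_{m\geq m_0}8\cdot2^{-m/4}$. Every $u\in U_s^+$ lies in $E_{2^m}(s)$ for some $m\geq m_0$. Applying Lemma~\ref{l_dyadic} repeatedly gives $u\in E_{2^{m_0}}(s+C_0)$. By Lemmas~\ref{l_shift} and~\ref{l_rank2} 1), we have $E_{d+1}(x)\subset E_d(x+11)$ for all $d\geq1$ and $x\in\R$. Hence $u\in E_1(s+C)$ with $C=C_0+11\cdot2^{m_0}$, and we conclude by Lemma~\ref{l_E}.
\end{proof}

\section{Comparison of the topologies}\label{s_top}

In this section, we prove Theorem~\ref{t_main}. Both parts use the following reduction to the torus.

\begin{Lemma}\label{l_torus}
Let $\tau$ be a non-Archimedean group topology on $G$ which is coarser than $\sT$ and for which $K_I$ is open. If $\tau$ and $\sT$ agree on $T$, then $\tau=\sT$.
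\end{Lemma}

\begin{proof}
Let $n\in\cN$. Choose a $\tau$-open subgroup $H$ with $H\cap T\subset T_{2n}$, and then $m\geq n$ in $\cN$ with $\cV_m\subset H$. The groups $G_{\pm m\rho^\vee}$ are conjugate to $G_0\supset K_I$, so they are $\tau$-open. By (F3),
\[H\cap G_{-m\rho^\vee}\cap G_{m\rho^\vee}=U_{-m}^+\,U_m^-\,(H\cap\fT(\cO))\subset\cV_n.\]
Thus $\cV_n$ is $\tau$-open.
\end{proof}

\subsection{The $2$-spherical case}

\begin{Proposition}\label{p_unique}
If $A$ is $2$-spherical, then conditions (b) and (c) of Theorem~\ref{t_main} hold, and so does (d) when $\cK$ is local.
\end{Proposition}

\begin{proof}
Let $H$ be a subgroup containing $T_n$ and all the $x_{\pm\alpha_i}(\qp^n\cO)$. Take $m\in\cN$ with $m\geq n+C$. Theorem~\ref{t_gen} gives $U_{-m}^+\subset H$, and the same theorem with the signs exchanged gives $U_m^-\subset H$. Hence $\cV_m\subset H$, which proves (b).

By (b), every adapted non-Archimedean group topology is coarser than $\sT$. So (c) follows from Lemma~\ref{l_torus}. Finally, a subgroup which is open for $\sT_{KP}$ satisfies the hypothesis of (b), and $\sT$ is coarser than $\sT_{KP}$. This proves (d).
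\end{proof}

\subsection{The non-$2$-spherical case}

In this subsection, we fix $i\neq j$ with $a_{i,j}a_{j,i}\geq4$, and we construct a second topology.

We first need small normal subgroups of $K_I$. Let $\g_\Z$ be Tits' $\Z$-form of the Kac-Moody algebra. It is $Q$-graded, with component $\Z e_\alpha$ in degree $\alpha\in\Phi$. The group $G$ acts on $\g_\Z\otimes\cK$ by the adjoint representation \cite[Chapter 7]{Mar}, and $G_0$ preserves $\g_\cO=\g_\Z\otimes\cO$ by (F4). For $n\in\N^*$, set
\[\Gamma_n=\{g\in K_I\mid(\Ad g-1)\g_\cO\subset\qp^n\g_\cO\}.\]

\begin{Lemma}\label{l_gamma}
The normal subgroups $\Gamma_n$ of $K_I$ are open for $\sT$.
\end{Lemma}

\begin{proof}
We show that $\cV_n\subset\Gamma_n$ for $n\in\cN$. Let $t=(n\rho^\vee)(\qp)$, so that $U_{-n}^+=tU_0^+t^{-1}$. For $u\in U_0^+$, the operator $\Ad u-1$ preserves $\g_\cO$ and strictly raises the height. Conjugation by $t$ multiplies the part which raises it by $k$ by $\qp^{nk}$. Hence $U_{-n}^+\subset\Gamma_n$. Similarly $U_n^-\subset\Gamma_n$, and clearly $T_{2n}\subset\Gamma_n$.
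\end{proof}

Let $P_i$ and $P_j$ be the parabolic subgroups containing $B^-$ of types $I\setminus\{i\}$ and $I\setminus\{j\}$. By a theorem of Tits, $G$ is the amalgam of the parabolic subgroups containing $B^-$ whose type is spherical of rank at most $2$ (see \cite[II.1.7]{Ser} and \cite[Theorem 4.3]{Ron}). Each of these lies in $P_i$ or in $P_j$, so $G=P_i*_{P_i\cap P_j}P_j$. Let $\TT$ be the corresponding tree, with vertex set $G/P_i\sqcup G/P_j$. We write $G_v$ for the stabilizer of a vertex $v$.

Let $(i_0,i_1,i_2,\dots)=(i,j,i,\dots)$ and set
\[w_k=r_{i_0}\cdots r_{i_{k-1}},\qquad v_k=w_kP_{i_k},\qquad\beta_k=w_k\alpha_{i_k}\in\Phi_+.\]
Then $v_{k+1}=w_kP_{i_{k+1}}$. So $(v_k)_{k\geq0}$ is a geodesic ray, and $U_{\beta_k}$ fixes $v_{k+1}$. Choose an increasing sequence $(n_k)_{k\geq0}$ in $\N^*$ with $n_{k+1}>2k\htt\beta_k$, and define
\[H=\big\langle\Gamma_{n_k}\cap G_v\ \big|\ k\in\N,\ v\in\TT,\ d(v_0,v)=k\big\rangle\subset K_I.\]

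\begin{Lemma}\label{l_tree}
If $x_{\beta_k}(y)\in H$, then $2\omega(y)\geq n_{k+1}$. In particular, $H$ is not open for $\sT$.
\end{Lemma}

\begin{proof}
Let $R$ be the subgroup generated by the $\Gamma_{n_{k+1}}\cap G_v$, for all vertices $v$. It is normal in $K_I$. As it is generated by elements fixing a vertex, $R\backslash\TT$ is a tree \cite[I.5.4]{Ser}, on which $K_I$ acts. We denote images in this tree by a bar.

Let $\mathcal B\subset\TT$ be the ball of centre $v_0$ and radius $k$. Each generator of $H$ either lies in $R$ or fixes a vertex of $\mathcal B$. Hence $\mathcal S=H\cdot\overline{\mathcal B}$ is an $H$-stable subtree, and it contains $\overline{v_k}$.

It does not contain $\overline{v_{k+1}}$. Indeed, by Lemma~\ref{l_level}, the $K_I$-invariant retraction $\cC\to\{c_w\mid w\in W\}$, which sends $\Iw_0c_w$ to $c_w$, preserves $l$-adjacency (or equality) for every $l\in I$. It therefore induces a $K_I$-invariant simplicial map $\TT\to\TT$ fixing the ray $(v_m)$. This map does not increase distances, so $v_{k+1}\notin K_I\cdot\mathcal B$.

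Thus $\overline{v_k}$ is the only neighbour of $\overline{v_{k+1}}$ in $\mathcal S$. The element $h=x_{\beta_k}(y)$ fixes $v_{k+1}$ and stabilizes $\mathcal S$, so it fixes $\overline{v_k}$. We can then write $h=gp$, with $g\in R\subset\Gamma_{n_{k+1}}$ and $p\in K_I\cap G_{v_k}$. Consequently
\[\Ad(h)e_{-\beta_k}\equiv\Ad(p)e_{-\beta_k}\pmod{\qp^{n_{k+1}}\g_\cO}.\]
The group $G_{v_k}=w_kP_{i_k}w_k^{-1}$ preserves the sum of the components of degree $\gamma$ such that the coefficient of $\alpha_{i_k}$ in $w_k^{-1}\gamma$ is nonpositive. So the right-hand side has no component of degree $\beta_k$. On the left-hand side, this component is $\pm y^2e_{\beta_k}$. This proves the first assertion.

For $k\in\cN$, it follows that $x_{\beta_k}(\qp^{k\htt\beta_k})\in\cV_k\setminus H$. Hence $H$ is not open.
\end{proof}

\begin{Proposition}\label{p_nonunique}
If $A$ is not $2$-spherical, then conditions (b) and (c) of Theorem~\ref{t_main} fail, and so does (d) when $\cK$ is local.
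\end{Proposition}

\begin{proof}
The finite intersections of groups $\cV_n$ and of conjugates of $H$ form a basis of neighbourhoods of $1$ for a non-Archimedean group topology $\tau$. By Lemma~\ref{l_tree}, $\tau$ is strictly finer than $\sT$. In particular $K_I$ is $\tau$-open.

For every vertex $v$ and every $g\in G$, the group $gHg^{-1}\cap G_v$ contains $g\Gamma_ng^{-1}\cap G_v$ for some $n$. By Lemma~\ref{l_gamma}, $\tau$ and $\sT$ therefore agree on $G_v$. Now $T$ and each $\varphi_l(\SL_2(\cK))$, $l\in I$, lie in $P_i$ or in $P_j$. Hence $\tau$ is adapted. So $\tau$ contradicts (c), and $H$ contradicts (b).

If $\cK$ is local, the same argument shows that the $\varphi_l$ are continuous for $\tau$. Then $\tau$ is coarser than $\sT_{KP}$, and $H$ contradicts (d).
\end{proof}

\subsection{Relation with $\sT_\Fix$ over an arbitrary field}

\begin{Proposition}\label{p_fix}
One has $\sT=\sT_\Fix$ if and only if $\Hom(X/Q,\widehat\cO^*)=\{1\}$.
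\end{Proposition}

\begin{proof}
By Lemma~\ref{l_torus}, we only have to compare the two topologies on $T$. Set
\[T'_n=\{t\in\fT(\cO)\mid\omega(\chi(t)-1)\geq n,\ \forall\chi\in Q\}.\]
These groups form a basis of neighbourhoods of $1$ in $(T,\sT_\Fix)$, as in \cite[4.3]{H}. Indeed, $T'_n$ is the fixator in $T$ of $0$ and of the points $x_{\alpha_i}(\qp^{-n}).0$. Conversely, a point of $\I$ can be written $g.x$, with $x\in\A$ and $g=\prod_kx_{\gamma_k}(y_k)$. For $t\in T'_n$, the element $tgt^{-1}=\prod_kx_{\gamma_k}(\gamma_k(t)y_k)$ tends to $g$ for $\sT$, uniformly as $n\to+\infty$. Since $G_x$ is open and $t$ fixes $x$, the group $T'_n$ fixes $g.x$ for $n$ large.

Choose a basis $(\chi_k)$ of $X$ and integers $d_k\geq0$ such that $Q=\bigoplus_k\Z d_k\chi_k$. In these coordinates, $T'_n$ is defined by $t_k\in\cO^*$ and $\omega(t_k^{d_k}-1)\geq n$. Hence $\sT=\sT_\Fix$ if and only if every $d=d_k$ has the following property:
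\begin{equation}\label{e_prop}
\text{every sequence $(y_m)$ in $\cO^*$ such that $y_m^d\to1$ tends to $1$.}
\end{equation}
It remains to see that \eqref{e_prop} is equivalent to the triviality of $\{\zeta\in\widehat\cO^*\mid\zeta^d=1\}$.

If this group contains some $\zeta\neq1$, a sequence of $\cO^*$ tending to $\zeta$ contradicts \eqref{e_prop}. Suppose that it is trivial, so that $d\geq1$, and let $y_m^d\to1$. Extend $\omega$ to an algebraic closure of the completion $\widehat\cK$, and factor $y_m^d-1=\prod_\zeta(y_m-\zeta)$ there. Every subsequence of $(y_m)$ then has a subsequence converging to a $d$-th root of unity. This limit lies in $\widehat\cK$, which is complete, so it equals $1$. Hence $y_m\to1$.
\end{proof}

\begin{Remark}\label{r_hensel}
The kernel of the action of $G$ on $\I$ is $\Hom(X/Q,\cO^*)$ \cite[4.3]{H}. A Henselian field has the same roots of unity as its completion, so we recover the criterion of \cite{H} in that case. For $G=\SL_3(\Q)$ with the $7$-adic valuation, we have $X/Q=\Z/3\Z$. The action is faithful, but $\sT\neq\sT_\Fix$ because $\Z_7$ contains a primitive cube root of unity.
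\end{Remark}

\subsection{Example of affine $\SL_3$}\label{ss_example}

We show that the condition on $K_I$ cannot be dropped from Theorem~\ref{t_main} 1(c). Let $G=\SL_3(\cK[u,u^{-1}])\rtimes\cK^*$, where $\cK^*$ acts by rescaling $u$. This is a $2$-spherical Kac-Moody group, and $K_I\subset\SL_3(\cO[u,u^{-1}])\rtimes\cO^*$ by (F4).

For $z\in\cK^*$ and $f\in\cK[u,u^{-1}]$, let $\omega_z(f)$ be the Gauss valuation of $f(z(1+\qp x))$, an element of the Tate algebra $\widehat\cK\langle x\rangle$. The valuations $\omega_z$ define a ring topology on $\cK[u,u^{-1}]$. They are permuted by $\cK^*$ and fixed by $1+\qp\cO$, and the orbit maps of $\cK^*$ are continuous. So we obtain a Hausdorff group topology on $G$, which is adapted and non-Archimedean.

Let $F\subset\cK^*$ be finite. For $z\in F$, set $f_z=1-z/u$ if $\omega(z)\geq0$, and $f_z=1-u/z$ otherwise. Then $\omega_z(f_z)=1$, and $\omega_{z'}(f_z)\geq0$ unless $|\omega(z')|>|\omega(z)|$. Choosing exponents $m_z\in\N$ which grow fast enough with $|\omega(z)|$, we can make $f=\qp^{-1}\prod_{z\in F}f_z^{m_z}$ arbitrarily small for all $\omega_z$, $z\in F$. But $f\notin\cO[u,u^{-1}]$, since each $f_z$ is integral with nonzero reduction. Hence every neighbourhood of $1$ contains an elementary matrix outside $K_I$, and this topology differs from $\sT$.

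We do not know whether such an example exists for an indecomposable $2$-spherical matrix of indefinite type.

\end{document}
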